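\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\wh}{\widehat}

\title{The center of a compact group via characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of M\"uger's theorem that the chain group $C(G)$ of an
arbitrary compact group $G$ is isomorphic to the dual of the center $Z(G)$.
Multiplying the irreducible characters by phases that are compatible with the
fusion rules preserves products and the $L^2$-norm, hence also the maximum norm.
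This alone produces a central element acting by the given phases, and the theorem
follows by applying the observation to $G$ and to $Z(G)$. No use is made of
Tannaka-Krein or Pontryagin duality, of the Galois correspondence for normal
subgroups, or of any approximation theorem.
\end{abstract}


\section{Introduction}
The center of a compact group $G$ acts by scalars in each irreducible
representation, and these scalars multiply under tensor products. Baumg\"artel and
Lled\'o \cite{BL} introduced the `chain group' $C(G)$, which is the universal
recipient of such a multiplicative labelling, and conjectured that the resulting
homomorphism $C(G)\to\wh{Z(G)}$ is always an isomorphism. This was proved by M\"uger
\cite[Theorem 3.1]{M}. His argument, building on a remark in \cite{ENO}, obtains
injectivity from the Galois correspondence between closed normal subgroups of $G$
and tensor subcategories of $\mathrm{Rep}\,G$, and surjectivity from an extension
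theorem for representations of closed subgroups. A second proof, found in the
revised version of \cite[Theorem 5.5]{BL}, passes to the dual homomorphism
$Z(G)\to\wh{C(G)}$ and appeals to Tannaka-Krein duality. There are also versions for
quantum groups \cite{C,P}. They are phrased in terms of the Hopf algebra of matrix
coefficients, from which an ordinary compact group is recovered, once more, by
Tannaka-Krein duality.

In each of these approaches the essential step is thus delegated to a general
duality theorem. The purpose of this note is to show that no such theorem is needed.
As in \cite{BL}, we realize every character of $C(G)$ by an element of the center,
but we find that element directly, by maximizing the modulus of finite sums of
characters. This takes a few lines (Proposition \ref{prop-main}) and yields both
injectivity and surjectivity. The device of comparing high powers of a sum with and
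without phases is borrowed from Bohr's proof of Kronecker's approximation theorem
\cite{B}, cf.\ \cite[Section 23.9]{HW}. We have not seen it applied to the chain
group before.


\section{Definitions and Preparations}
Compact groups are assumed Hausdorff, with no countability condition, and
representations are continuous, unitary and finite dimensional. We write $\wh{G}$
for the set of irreducible representations up to equivalence, $\mathbf{1}$ for the
trivial one, $\pi_X(g)$ for the action of $g$ on $X$, and $\chi_X=\Tr\,\pi_X$. The
notation $W\prec X\otimes Y$ means that $W$ occurs in $X\otimes Y$. The norm
$\|\cdot\|_2$ refers to the normalized Haar measure $\mu$. Besides complete
reducibility and Schur's lemma we use three textbook facts, cf.\
\cite[Chapter 5]{F} for the first two.
\begin{itemize}
\item[(a)] The characters $\chi_X$, $X\in\wh{G}$, are orthonormal in $L^2(G)$.
\item[(b)] The irreducible representations separate the points of $G$.
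\item[(c)] If $A$ is an abelian group and $1\ne a\in A$, there is a homomorphism
$\psi:A\to U(1)$ with $\psi(a)\ne1$. (Define $\psi$ on the cyclic group generated by
$a$ and extend it, using that $U(1)$ is divisible.)
\end{itemize}

The following terminology is that of \cite{M}, where this presentation of the chain
group is credited to J.~Bernstein.

\begin{defin}
A \emph{t-map} from $\wh{G}$ to an abelian group $A$ is a map $\varphi$ such that
$W\prec X\otimes Y$ implies $\varphi(W)=\varphi(X)\varphi(Y)$ for
$W,X,Y\in\wh{G}$. The \emph{chain group} $C(G)$ is the abelian group with one
generator $[X]$ for each $X\in\wh{G}$ and one relation $[W]=[X][Y]$ for each
inclusion $W\prec X\otimes Y$.
\end{defin}

Thus t-maps $\wh{G}\to A$ are the same as homomorphisms $C(G)\to A$. From
$\mathbf{1}\prec\mathbf{1}\otimes\mathbf{1}$ we get $\varphi(\mathbf{1})=1$ for
every t-map.

By Schur's lemma, each $X\in\wh{G}$ has a central character
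$\omega_X\in\wh{Z(G)}$, given by $\pi_X(z)=\omega_X(z)\,\id$ for $z\in Z(G)$. Since
$z$ acts on all of $X\otimes Y$ by the scalar $\omega_X(z)\omega_Y(z)$, the map
$X\mapsto\omega_X$ is a t-map. It therefore defines a homomorphism
\[ \alpha_G: C(G)\to\wh{Z(G)},\qquad [X]\mapsto\omega_X. \]

The only analysis we need is the following familiar limit.

\begin{lemma}\label{lem-max}
If $f:G\to\mathbb{C}$ is continuous, then $\|f^n\|_2^{1/n}\to\max|f|$ as
$n\to\infty$.
\end{lemma}

\begin{proof}
We may assume $f\neq0$. For $0<t<\max|f|$ the set $U=\{|f|>t\}$ is open and
non-empty, so $\mu(U)>0$. The claim now follows from
$t\,\mu(U)^{1/(2n)}\le\|f^n\|_2^{1/n}\le\max|f|$.
\end{proof}

\begin{prop}\label{prop-main}
Let $G$ be a compact group and $\varphi:\wh{G}\to U(1)$ a t-map. Then there is
$z\in Z(G)$ such that $\pi_X(z)=\varphi(X)\,\id$ for all $X\in\wh{G}$.
\end{prop}

\begin{proof}
On the linear span of the irreducible characters, define a linear map $T$ by
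$T\chi_X=\varphi(X)^{-1}\chi_X$. By (a), $T$ preserves $\|\cdot\|_2$. It also
preserves products, since $\chi_X\chi_Y$ is a sum of characters $\chi_W$ all of
which have $\varphi(W)=\varphi(X)\varphi(Y)$. Hence
$\|(Th)^n\|_2=\|T(h^n)\|_2=\|h^n\|_2$ for all $h$ in the span and all $n\ge1$, and
Lemma \ref{lem-max} gives
\[ \max|Th|=\max|h|. \]

Let $F\subset\wh{G}$ be finite with $\mathbf{1}\in F$, and take
$h=\sum_{X\in F}\chi_X$. At the unit element, $h$ has the value
$d=\sum_{X\in F}\dim X$, so there is $g\in G$ with $|(Th)(g)|\ge d$. But $(Th)(g)$
is the trace of the unitary $d\times d$ matrix
\[ \bigoplus_{X\in F}\varphi(X)^{-1}\pi_X(g). \]
A sum of $d$ complex numbers of modulus one has modulus $\ge d$ only if they all
coincide. So this matrix is a scalar, and its block at $X=\mathbf{1}$ shows that the
scalar is $1$. Thus $\pi_X(g)=\varphi(X)\,\id$ for all $X\in F$.

The closed sets $\{g\in G\mid\pi_X(g)=\varphi(X)\,\id\}$, $X\in\wh{G}$, therefore
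have the finite intersection property, and by compactness they have a common point
$z$. For all $g$ and $X$ we have $\pi_X(zg)=\pi_X(gz)$, so $z$ is central by (b).
\end{proof}


\section{Results}
\begin{theorem}[M\"uger]\label{theor-main}
For every compact group $G$, the map $\alpha_G:C(G)\to\wh{Z(G)}$ is an isomorphism.
\end{theorem}

\begin{proof}
\emph{Injectivity.} Let $\psi:C(G)\to U(1)$ be a homomorphism. Applying Proposition
\ref{prop-main} to the t-map $X\mapsto\psi([X])$, we find $z\in Z(G)$ such that
$\psi(c)=\alpha_G(c)(z)$ for the generators $c=[X]$, and hence for all $c\in C(G)$.
So every $\psi$ is trivial on $\ker\alpha_G$. By (c), the kernel is trivial.

\emph{Surjectivity.} Let $\psi:\wh{Z(G)}\to U(1)$ be a homomorphism that is trivial
on the image of $\alpha_G$. The irreducible representations of the compact abelian
group $Z(G)$ are one dimensional, so $\psi$ is a t-map for this group. Applying
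Proposition \ref{prop-main} to $Z(G)$, we find $z\in Z(G)$ with
$\psi(\omega)=\omega(z)$ for all $\omega\in\wh{Z(G)}$. In particular
$\pi_X(z)=\psi(\omega_X)\,\id=\id$ for all $X\in\wh{G}$. By (b), $z$ is the unit
element, so $\psi$ is trivial. By (c), the cokernel of $\alpha_G$ is trivial.
\end{proof}

The two corollaries drawn in \cite{M} follow at once. For the first, Proposition
\ref{prop-main} suffices, and it gives the center itself rather than its dual.

\begin{coro}
The map $z\mapsto(X\mapsto\omega_X(z))$ is an isomorphism of topological groups from
$Z(G)$ onto the group of t-maps $\wh{G}\to U(1)$, taken with pointwise product and
pointwise convergence. In particular, the fusion rules of $G$ determine $Z(G)$.
\end{coro}

\begin{proof}
The map is a continuous homomorphism from a compact group to a Hausdorff group. It
is injective by (b) and surjective by Proposition \ref{prop-main}.
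\end{proof}

\begin{coro}
For any abelian group $A$ and any t-map $\varphi:\wh{G}\to A$ there is a unique
homomorphism $\beta:\wh{Z(G)}\to A$ with $\varphi(X)=\beta(\omega_X)$ for all
$X\in\wh{G}$.
\end{coro}

\begin{proof}
This is the universal property of $C(G)$, transported along $\alpha_G$.
\end{proof}

\begin{rema}
It is noted in \cite{M} that the theorem also holds for a pro-reductive group $G$
over an algebraically closed field $k$ of characteristic zero. There the analogue of
Proposition \ref{prop-main} requires no analysis, because points of $G$ are by
definition algebra homomorphisms on its coordinate ring. We recall the known
argument, cf.\ \cite[Section 2]{C}. The coordinate ring is the direct sum of the
coefficient spaces $M_X$, $X\in\wh{G}$, and
$M_XM_Y\subset\bigoplus_{W\prec X\otimes Y}M_W$. Given a commutative $k$-algebra $B$
and a t-map $\varphi:\wh{G}\to B^\times$, the linear map that sends $f\in M_X$ to
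$\varphi(X)f(e)$, with $e$ the unit element, is therefore an algebra homomorphism.
It is a point of $G(B)$ that acts on each $X$ by the scalar $\varphi(X)$, and so is
central. Conversely, every $B$-point of $Z(G)$ arises from a unique t-map, by Schur's
lemma. Thus $Z(G)(B)=\Hom(C(G),B^\times)$ naturally in $B$. This says that
$Z(G)=\mathrm{Spec}\,k[C(G)]$, whose character group is $C(G)$.
\end{rema}


\end{document}
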